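# Quark condensate for arbitrary field-strength correlators, with bounds on the remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quark condensate is expressed through the confining and non-confining parts, $D$ and $D_1$, of the two-point correlator of gluonic field strengths. No Gaussian approximation is made, and the remainder is bounded for every quark mass $M$ and for fields of any strength. For regular fields the relative error is $O(M^{-4})$, an order that no formula based on this correlator can improve. In self-dual fields the formula is a lower bound at all masses, and its error is bounded with an explicit constant. We find that $D$ and $D_1$ correct the heavy-quark relation in opposite directions. The result of Antonov and Ribeiro is the special case $D=0$, and the independence of the non-confining fraction which they reported does not hold.

## I. Introduction

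The quark condensate $\langle\bar\psi\psi\rangle$ and the gluon condensate $G=\langle(gF^a_{\mu\nu})^2\rangle$ are the simplest non-perturbative characteristics of the QCD vacuum. For a very heavy quark of mass $M$, the second fixes the first [1]:

$$\langle\bar\psi\psi\rangle_{\rm SVZ}=-\frac{G}{48\pi^2M}.\tag{1}$$

This relation treats the gluonic field as constant. In reality the field varies over the correlation length $T_g=1/\mu\simeq0.2$–$0.3$ fm. For the $c$- and $b$-quarks one therefore needs the ratio $I=\langle\bar\psi\psi\rangle/\langle\bar\psi\psi\rangle_{\rm SVZ}$ at finite $\lambda=M/\mu$.

The local operator expansion gives $I$ as an asymptotic series in $1/M^2$ [2], provided that derivatives of the field have finite averages. For a single instanton, the full mass dependence is known numerically [3].

Nonlocal treatments rely on the stochastic vacuum model [4,5]. Its input is the two-point correlator, with a confining part $D$ and a non-confining part $D_1$. Shevchenko and Simonov [6] kept $D$ and found a negative correction of order $1/\lambda^2$. Antonov and Ribeiro [7] took $D=\kappa e^{-\mu r}$ and $D_1=(1-\kappa)e^{-\mu r}$, and obtained a function $I(\lambda)$ independent of $\kappa$. It gives a reduction of up to 23% for the $b$-quark and 53% for the $c$-quark. They left open whether this independence holds for other profiles. Both calculations drop the higher correlators without bounding them.

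Here we treat arbitrary $D$ and $D_1$ and bound everything that is dropped. Our formula for $I$ is

$$\mathcal I=\int_0^\infty dz\,w(z)\Big[D_1(z/M)+\tfrac32D(0)-\tfrac12\bar D(z/M)\Big],\tag{2}$$

$$w(z)=\tfrac32z^3K_1^2(z),\qquad \bar D(r)=\tfrac43\int_0^1dt\,(1-t)^2(2+t)\,D(tr),$$

where $K_1$ is the Macdonald function. The main results are the bounds (14) and (23) on $I-\mathcal I$, both valid for all $M>0$.

Section II treats self-dual fields, for which only $D$ is present. Section III treats general fields. Section IV applies the result to the heavy flavors, and Section V is a summary.

## II. Corrections to the heavy-quark condensate in self-dual fields

We set $A_\mu=gA^a_\mu T^a$, $\nabla_\mu=\partial_\mu-iA_\mu$ and $F_{\mu\nu}=i[\nabla_\mu,\nabla_\nu]$. Matrices carry the Hilbert–Schmidt norm, normalized so that $|F|^2=2\,{\rm tr}F_{\mu\nu}F_{\mu\nu}$. With $\|X\|_p=\langle|X|^p\rangle^{1/p}$, we have $G=\|F\|_2^2$.

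The average is over a probability measure on smooth SU($N_c$) fields in Euclidean $\mathbb R^4$. As in Ref. [7], it describes the non-perturbative background. We make two assumptions:

1. The measure is invariant, up to gauge transformations, under translations, rotations and reflections.
2. $0<\|F\|_4<\infty$.

No derivative of $F$ needs to have a finite moment. The letter $c$ and the constants in $O(\cdot)$ are absolute numbers, except in statements about $M\to\infty$ in a fixed ensemble.

We use the Fock–Schwinger gauge,

$$A_\mu(y)=\int_0^1d\alpha\,\alpha\,y_\nu F_{\nu\mu}(\alpha y),\qquad\|A(y)\|_p\le c|y|\,\|F\|_p.\tag{3}$$

Wilson lines along straight lines through the origin then equal unity. The gauge-invariant correlator is [4]

$$\langle{\rm tr}F_{\mu\nu}(y)F_{\rho\sigma}(0)\rangle=\frac G{24}\Big\{(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho})D+\tfrac12\big[\partial_\mu(y_\rho\delta_{\nu\sigma}-y_\sigma\delta_{\nu\rho})+\partial_\nu(y_\sigma\delta_{\mu\rho}-y_\rho\delta_{\mu\sigma})\big]D_1\Big\}.\tag{4}$$

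This form is general. O(4) invariance leaves two bounded continuous functions of $r=|y|$, namely $D+D_1$ and $D+D_1+\frac r2D_1'$. They determine $D$ and $D_1$ up to a constant moved from one to the other, which does not affect Eq. (2). Equation (18) below shows that both are continuous at the origin, where $D(0)+D_1(0)=1$.

Let $S=(\hat\nabla+M)^{-1}$, with $\hat\nabla=\gamma_\mu\nabla_\mu$, and let $S_0$ be the free propagator. The operator $i\hat\nabla$ is essentially self-adjoint for any smooth potential [8], so the operator norm of $S$ is at most $1/M$. The condensate is

$$\langle\bar\psi\psi\rangle=-\Big\langle\lim_{y\to0}{\rm tr}\,[S(y,0)-S_0(y)]\Big\rangle.\tag{5}$$

**Expansion with a remainder.** We first expand in the gauge (3), as in Ref. [6], but keep the exact remainder. This step does not use self-duality. Set $M=1$ and define the convolution $\chi=S_0*(i\hat AS_0)$ and the function $b=i\hat A\chi$. Since $|S_0(y)|\le c|y|^{-3}e^{-|y|/2}$, Eq. (3) and the Minkowski and Hölder inequalities give

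$$\|\chi(y)\|_4\le c\|F\|_4\,|y|^{-1}e^{-|y|/4},\qquad\|b(y)\|_2\le c\|F\|_4^2\,e^{-|y|/4}.\tag{6}$$

Thus $b$ is almost surely square-integrable. It is also locally bounded, so $Sb$ is continuous. From $(\hat\nabla+1)(S_0+\chi)=\delta-b$ we get

$$S(y,0)=S_0(y)+\chi(y)+(Sb)(y).$$

The color trace of $\chi$ vanishes. Using $S(0,y)=\gamma_5S(y,0)^\dagger\gamma_5$, we can write

$$(Sb)(0)=\int d^4y\;\gamma_5\,(S_0+\chi+Sb)^\dagger\gamma_5\,b .$$

Call the traces of the first two terms $T_2$ and $T_3$. They are quadratic and cubic in $F$, and converge absolutely by Eq. (6). The trace of the third term is at most $c\int d^4y\,|b|^2$. Hence

$$-\langle\bar\psi\psi\rangle=\langle T_2\rangle+\langle T_3\rangle+O(\|F\|_4^4).\tag{7}$$

The same estimates show that the point-split axial current $j^5_\mu$ has a finite mean.

**Reduction to the scalar propagator.** Restore $M$, and suppose that every configuration is self-dual or anti-self-dual. Duality exchanges $D+D_1$ and $D+D_1+\frac r2D_1'$, so we may put $D_1=0$ [9].

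On one chirality, $-\hat\nabla^2$ reduces to $-\nabla^2$ [10]. For a self-dual field, let this chirality be $\gamma_5=-1$. Then

$${\rm tr}(S-S_0)={\rm tr}\,\gamma_5S+4M\,{\rm tr}(R-\Delta),$$

where $R=(M^2-\nabla^2)^{-1}$ and $\Delta(y)=MK_1(M|y|)/(4\pi^2|y|)$.

In each configuration the anomalous Ward identity [11] reads

$$\partial_\mu j^5_\mu=2M\,{\rm tr}\,\gamma_5S-\frac1{8\pi^2}{\rm tr}F_{\mu\nu}\tilde F_{\mu\nu}.$$

The mean of $j_\mu^5$ is finite and independent of position, so the left side averages to zero. Anti-self-dual fields are treated in the same way, with the chiralities exchanged. Therefore

$$I=\frac32+\frac{192\pi^2M^2}{G}\,\big\langle{\rm tr}(R-\Delta)(0,0)\big\rangle.\tag{8}$$

Since $\Delta$ is radial, $A_\mu\partial_\mu\Delta=0$ in the gauge (3). Consequently

$$(M^2-\nabla^2)\Delta=\delta+s,\qquad s=(A_\mu A_\mu+i\partial_\mu A_\mu)\Delta=i\nabla_\mu(A_\mu\Delta).\tag{9}$$

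Thus $R(y,0)=\Delta(y)-(Rs)(y)$. Inserting the adjoint of this identity into $(Rs)(0)$ and using ${\rm tr}\,\partial_\mu A_\mu=0$, we obtain the exact formula

$${\rm tr}(R-\Delta)(0,0)=-\int d^4y\,\Delta^2\,{\rm tr}A_\mu A_\mu+(s,Rs),\tag{10}$$

where $(X,Y)=\int d^4y\,{\rm tr}X^\dagger Y$.

The first term involves field strengths on a single ray only, so Eq. (4) gives its average exactly:

$$\langle{\rm tr}A_\mu A_\mu\rangle=\frac{Gy^2}{8}\int_0^1\!\!\int_0^1d\alpha\,d\beta\,\alpha\beta\,D(|\alpha-\beta|r)=\frac{Gy^2}{32}\bar D(r).$$

With $z=Mr$, the radial measure is $y^2\Delta^2d^4y=w(z)\,dz/(12\pi^2M^2)$. The standard Mellin transform of $K_1^2$ gives

$$m_n\equiv\int_0^\infty dz\,z^nw(z)=\frac{3\cdot2^n}{(n+3)!}\,\Gamma\!\left(\tfrac n2+1\right)\Gamma^2\!\left(\tfrac n2+2\right)\Gamma\!\left(\tfrac n2+3\right).\tag{11}$$

In particular, $m_{-1}=9\pi^2/64$, $m_0=1$, $m_1=135\pi^2/1024$ and $m_2=12/5$. Equations (8) and (10) now become

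$$I=\mathcal I+\frac{192\pi^2M^2}{G}\,\langle(s,Rs)\rangle.\tag{12}$$

**Bounds on the last term.** This term is non-negative, so $I\ge\mathcal I$. Also $\mathcal I\ge1$, because $|D|\le1$ by the Schwarz inequality. The last form of $s$ in Eq. (9), together with $\nabla R\nabla^\dagger\le1$, gives $(s,Rs)\le\int d^4y\,\Delta^2{\rm tr}A_\mu A_\mu$. Hence $I\le3/2$, which is the usual diamagnetic bound.

For a sharper upper bound, let $E_\mu(\alpha)=y_\nu F_{\nu\mu}(\alpha y)$, so that $A_\mu(\alpha y)=\alpha^{-1}\int_0^\alpha d\beta\,\beta E_\mu(\beta)$. Self-dual fields obey $\partial_\mu F_{\nu\mu}=i[A_\mu,F_{\nu\mu}]$. Differentiating Eq. (3), we get

$$i\partial_\mu A_\mu=\int_{0<\beta<\alpha<1}d\alpha\,d\beta\,\alpha\beta\,[E_\mu(\alpha),E_\mu(\beta)].$$

The product $A_\mu A_\mu$ is the same integral with an anticommutator. Their sum gives

$$s=2\Delta\int_{0<\beta<\alpha<1}d\alpha\,d\beta\,\alpha\beta\,E_\mu(\alpha)E_\mu(\beta).\tag{13}$$

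By the Schwarz inequality, $X=E_\mu(\alpha)E_\mu(\beta)$ satisfies

$${\rm tr}X^\dagger X\le\big\{{\rm tr}[E_\mu(\alpha)E_\mu(\alpha)]^2\;{\rm tr}[E_\nu(\beta)E_\nu(\beta)]^2\big\}^{1/2}.$$

Self-duality gives the matrix identity $E_\mu E_\mu=\frac14y^2F_{\rho\sigma}F_{\rho\sigma}$. The total weight in Eq. (13) is $\Delta/4$, so

$$\langle{\rm tr}\,s^\dagger s\rangle\le\frac{\Delta^2y^4G_4}{256},\qquad G_4\equiv\langle{\rm tr}(F_{\mu\nu}F_{\mu\nu})^2\rangle.$$

Finally, $R\le1/M^2$ and $\int d^4y\,y^4\Delta^2=1/(5\pi^2M^4)$. This gives the first main result. **In any self-dual ensemble, for every $M>0$,**

$$\boxed{\;1\le\mathcal I\le I\le\min\Big\{\frac32,\;\mathcal I+\frac{3\,G_4}{20\,G\,M^4}\Big\}.\;}\tag{14}$$

Such fields can only increase $|\langle\bar\psi\psi\rangle|$ above the value (1).

The interval is narrow. Suppose that $G_4/G$ has the value $24/(7\rho^4)$ of an instanton of radius $\rho=1/3$ fm. Then its width is at most $0.023$ for $M_c=1.3$ GeV, and about $2\times10^{-4}$ for $M_b=4.2$ GeV.

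Equation (14) also constrains light quarks. Using $\bar D(r)\le\frac8{3r}\int_0^\infty|D|$ and the value of $m_{-1}$, we find for all $M$

$$0\le\langle\bar\psi\psi\rangle+\frac{G}{32\pi^2M}\le\frac{G}{256}\int_0^\infty dr\,|D(r)|.\tag{15}$$

The deviation from the zero-mode pole is therefore at most of order $GT_g$, uniformly in the mass.

## III. Accounting for the non-confining interactions

We now drop self-duality and return to Eq. (7), with $M=1$. By Eqs. (3) and (6), for $n=2,3$,

$$\langle T_n\rangle=\int d\nu_n(y_1,\dots,y_n)\cdot\langle{\rm tr}F(y_1)\cdots F(y_n)\rangle.$$

The tensor-valued measures $\nu_n$ are built from $S_0$ alone, and all their absolute moments are finite. Errors which grow polynomially in $r=\max|y_i|$ can therefore be integrated against them.

The variation of the field is measured by the gauge-invariant quantity

$$\epsilon(r)=\sup_{|y|\le r}\|F(y)-F(0)\|_3\le2\|F\|_3.\tag{16}$$

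It tends to zero with $r$, since $F$ is continuous and has a finite fourth moment. Subdividing a ray gives $\epsilon(r)\le(1+r)\epsilon(1)$. We abbreviate $\eta=\|F\|_3\,\epsilon^2(1)$.

**Three-point functions.** Let $a,b,c$ stand for pairs of Lorentz indices. We claim that

$$\langle{\rm tr}F_a(y_1)F_b(y_2)F_c(y_3)\rangle=t_{abc}\,G_3+O\big((1+r)^2\eta\big),\tag{17}$$

where $t_{abc}$ is a fixed tensor and $G_3=4i\langle{\rm tr}F_{\mu\nu}F_{\nu\rho}F_{\rho\mu}\rangle$ is the triple gluon condensate. Its sign is chosen to be positive for instantons.

Write $F(y)=F(0)+\delta F(y)$. The term without $\delta F$ is $t_{abc}G_3$, because three antisymmetric tensors have only one O(4)-invariant contraction. Terms with two or three factors $\delta F$ obey the stated bound by Hölder's inequality and Eq. (16).

A term with one factor has the form $\langle{\rm tr}\,\Theta(0)\delta F(y)\rangle$, where $\Theta$ is a product of two components of $F$. Invariance under $y\to-y$, followed by a translation along $y$, gives $\langle{\rm tr}\,\Theta(0)F(y)\rangle=\langle{\rm tr}\,\Theta(y)F(0)\rangle$. Hence

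$$\langle{\rm tr}\,\Theta(0)\delta F(y)\rangle=-\tfrac12\big\langle{\rm tr}\,[\Theta(y)-\Theta(0)]\,\delta F(y)\big\rangle.$$

Since $\|\Theta(y)-\Theta(0)\|_{3/2}\le c\|F\|_3\epsilon(r)$, this term obeys the bound too. This proves Eq. (17).

**The function $D$.** Multiply the Bianchi identity by $F_{12}(0)$ and average, taking the derivatives in the sense of distributions. The $D_1$-structure in Eq. (4) is an exterior derivative and drops out. For $y$ on the positive fourth axis, one obtains the known relation [5]

$$\frac G{24}D'(r)=ir\int_0^1d\alpha\,\alpha\,\big\langle{\rm tr}\,\big\{[F_{41}(\alpha y),F_{24}(y)]+[F_{42}(\alpha y),F_{41}(y)]\big\}F_{12}(0)\big\rangle.\tag{18}$$

At coincident points the right side equals $-rG_3/48$. Equation (17) then gives

$$G\,[D(r)-D(0)]=-\tfrac14G_3r^2+O\big(r^2(1+r)^2\eta\big).\tag{19}$$

**The two-point term.** Let $U$ be the Wilson line along the segment from $y_2$ to $y_1$. By translation invariance, $\langle{\rm tr}F(y_1)UF(y_2)U^{-1}\rangle$ is the correlator (4) at $y_1-y_2$.

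Put $\phi=\int A_\mu dz_\mu$ and $\ell=\int|A||dz|$ along this segment. Conjugation by a unitary matrix preserves the norm, so two iterations of the transport equation give, for any size of $\ell$,

$$UXU^{-1}=X+i[\phi,X]+O(\ell^2|X|).$$

By Eq. (3), $\|\ell\|_4\le cr^2\|F\|_4$, so the last term contributes $O(r^4\|F\|_4^4)$. The commutator contributes three-point functions, to which Eq. (17) applies. Treating $T_3$ by Eq. (17) as well, we arrive at

$$G\,I=G\,L[D,D_1]+c_1G_3+O\big(\eta+\|F\|_4^4\big).\tag{20}$$

Here $c_1$ is an absolute number, and $L$ is the linear functional obtained by integrating the tensor (4) against $48\pi^2\nu_2/G$.

To find $L[0,D_1]$, take an Abelian plane wave of momentum $q$, averaged over its phase and orientation. It has $D=0$ and $D_1=8J_2(qr)/(qr)^2$. Its Wilson lines commute with $F$, so $L$ is just the second-order term of the condensate. This term is the mass derivative of the one-loop vacuum polarization [12]:

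$$L=6\int_0^1\frac{t(1-t)\,dt}{1+t(1-t)q^2}.$$

The coefficient of $(-q^2)^k$ in this expression is $6[(k+1)!]^2/(2k+3)!$. In $\int dz\,wD_1$ it is $2m_{2k}/[4^kk!(k+2)!]$, which is the same number by Eq. (11). Both functions are analytic near the real $q$-axis, so

$$L[0,D_1]=\int_0^\infty dz\,w(z)D_1(z).\tag{21}$$

The functions $8J_2(qr)/(qr)^2$ are the radial Fourier modes of $\mathbb R^6$. By linearity, Eq. (21) holds for every smooth, even, compactly supported $D_1$.

In the general case $D_1$ is continuous, and $rD_1'$ is bounded, continuous and zero at the origin. Cutting off and smoothing $D_1$ gives approximations for which $D_1$ and $rD_1'$ converge pointwise under a common polynomial bound. Dominated convergence then extends Eq. (21).

For constant functions the two structures in Eq. (4) coincide, so $L[1,0]=L[0,1]=1$. Equation (19) now gives

$$G\,L[D,0]=G\,D(0)+c_2G_3+O(\eta),$$

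with an absolute number $c_2$. The weight which defines $\bar D$ has unit integral and second moment $1/9$. The $D$-dependent part of $G\mathcal I$ is therefore $GD(0)+G_3/30+O(\eta)$. Subtracting and restoring $M$, we obtain

$$I-\mathcal I=\frac{c_*G_3}{GM^2}+O\Big(\frac{\|F\|_3\,\epsilon^2(1/M)}{GM^2}+\frac{\|F\|_4^4}{GM^4}\Big),\tag{22}$$

where $c_*$ is the same number for all ensembles.

**The constant $c_*$.** One ensemble suffices to fix it. By Taubes' theorem [13], a flat four-torus carries irreducible self-dual SU(2) connections of sufficiently large charge. Lift one to $\mathbb R^4$ and average it over translations and O(4).

For this ensemble $\epsilon(1/M)=O(1/M)$, so the error in Eq. (22) is $O(M^{-4})$. By Eq. (14), so is $I-\mathcal I$. Hence $c_*G_3=0$.

On the other hand, $G(1-D)=\frac12\|F(y)-F(0)\|_2^2$, and Eq. (19) gives $G_3=\frac12\|\nabla F\|_2^2$. This is positive, since a non-zero covariantly constant curvature would make the connection reducible. Thus $c_*=0$.

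This gives the second main result. **There is a constant $C$, independent of the ensemble, of $N_c$ and of $M$, such that**

$$\boxed{\;|I-\mathcal I|\le\frac CG\left[\frac{\|F\|_3\,\epsilon^2(1/M)}{M^2}+\frac{\|F\|_4^4}{M^4}\right].\;}\tag{23}$$

The error is always $o(M^{-2})$ as $M\to\infty$. It is $O(M^{-4})$ if $\|\nabla F\|_3<\infty$. At this accuracy only the value and the curvature of $D$ at the origin matter; the full $D$-kernel in Eq. (2) is singled out by Eq. (14).

As a check, the term $G_3/(30GM^2)$ in $\mathcal I$ corresponds to $-G_3/(1440\pi^2M^3)$ in the condensate. This is the known operator-expansion coefficient [2], which was not used above.

The order $M^{-4}$ is optimal. Consider randomly oriented constant Abelian fields, either purely magnetic or self-dual, with the same $G$. Both have $D=1$ and $D_1=0$. Their heat kernels contain the factors $x\coth x$ and $(x\coth x)^2$, respectively [12]. Expanding these gives

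$$I_{\rm magn}=1-\frac{G}{60M^4}+\dots,\qquad I_{\rm sd}=1+\frac{G}{80M^4}+\dots$$

No functional of the two-point correlator can reproduce both. The second example also shows that the constant $3/20$ in Eq. (14) cannot be lowered below $1/10$.

## IV. Corrections for various heavy flavors

Let $D=\kappa f$ and $D_1=(1-\kappa)f$, with a non-constant profile $f\le f(0)=1$, and define $\bar f$ as in Eq. (2). Then

$$\frac{\partial\mathcal I}{\partial\kappa}=\int_0^\infty dz\,w(z)\Big[1-f(z/M)+\tfrac12\big(1-\bar f(z/M)\big)\Big]>0.$$

The two contributions do not cancel for any such profile. For the Gaussian one, $f=e^{-r^2/T_g^2}$, Eq. (23) gives for the exact condensate

$$I=1-\frac{12}{5\lambda^2}\Big(1-\frac{19}{18}\kappa\Big)+o(\lambda^{-2}).\tag{24}$$

This answers the question raised in Ref. [7] in the negative. At $\kappa=1$ the correction is positive, whereas it is negative in Ref. [6]. The triple correlator omitted there contributes at the same order, as Eq. (19) shows.

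For $f=e^{-\mu r}$, Eq. (2) becomes

$$\mathcal I=1-(1-\kappa)(1-P)+\frac\kappa2(1-Q),\tag{25}$$

$$P=\sum_{n\ge0}\frac{(-1)^nm_n}{n!\,\lambda^n},\qquad Q=\sum_{n\ge0}\frac{8}{(n+1)(n+2)(n+4)}\,\frac{(-1)^nm_n}{n!\,\lambda^n}.$$

Both series converge for $\lambda>1/2$.

The function $I(\lambda)$ of Ref. [7] is $P(\lambda)$, that is, the case $\kappa=0$. In that calculation both structures are represented by an auxiliary Abelian potential, whose field strength obeys the linear Bianchi identity. Its traced correlator is $(1-\mu r/4)e^{-\mu r}$ for every $\kappa$. This is the trace of Eq. (4) with $D=0$ and $D_1=e^{-\mu r}$, so Eq. (21) applies to it.

By Eq. (19), a finite $\|F\|_4$ forces $D$ to be rounded at the origin, while $D_1$ may keep its cusp. For any ensemble obeying our assumptions, with $D_1=(1-\kappa)e^{-\mu r}$, Eq. (23) gives

$$I=1-\frac{135\pi^2}{1024}\,\frac{1-\kappa}{\lambda}+O(\lambda^{-2}).\tag{26}$$

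With the lattice value $\kappa\simeq0.83$ [14], the leading correction is about six times smaller than that of Ref. [7].

Allowing a cusp in $D$ does not rescue the $\kappa$-independence. After multiplication by $G$, the inequality $I\ge\mathcal I$ of Eq. (14) is linear in the measure. It therefore holds for any mixture of self-dual ensembles with finite $G$.

Take the periodic ensemble of Section III, with correlator $d(r)$, and rescale it by $\rho\in(0,1)$ with probability density $5\rho^4$. The mixture has $D_1=0$ and

$$D(r)=\int_0^1d\rho\;d(r/\rho)=1-\mu r+o(r),\qquad\mu=\int_0^\infty\frac{1-d(t)}{t^2}\,dt>0.$$

For it, $I\ge1+9\pi^2/(512\lambda)+o(1/\lambda)$. The correction again has the sign opposite to that of Ref. [7].

The table lists the sums of the series (25) for $\kappa=0.83$, with the masses and correlation lengths used in Ref. [7]. Any rounded $D$ lying between $\kappa e^{-\mu r}$ and $\kappa$ gives a value of $\mathcal I$ between the last two columns.

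| Quark | $T_g$ (fm) | $\lambda$ | $P$ (Ref. [7]) | $\mathcal I$ for $D=\kappa$ | $\mathcal I$ for $D=\kappa e^{-\mu r}$ |
|---|---|---|---|---|---|
| $c$ | 0.34 | 2.24 | 0.595 | 0.931 | 0.986 |
| $c$ | 0.22 | 1.45 | 0.467 | 0.909 | 0.988 |
| $b$ | 0.34 | 7.24 | 0.841 | 0.973 | 0.992 |
| $b$ | 0.22 | 4.68 | 0.769 | 0.961 | 0.989 |

The column $P$ agrees with the values 0.60, 0.47, 0.84 and 0.77 of Ref. [7]. The last two columns are values of $\mathcal I$, not certified values of $I$. We have not evaluated $C$, and the moments in Eq. (23) are not fixed by the two-point correlator. The remainder may be substantial for the $c$-quark.

## V. Summary

Equation (2) gives the quark condensate for an arbitrary two-point correlator of field strengths. Its error obeys the non-perturbative bound (23), which requires only Euclidean invariance and a finite fourth moment of the field, and which is of optimal order for regular fields. For self-dual fields, Eq. (14) encloses the exact condensate with explicit constants at all masses.

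Non-confining correlations decrease the absolute value of the heavy-quark condensate, and confining ones increase it. The formula of Ref. [7] describes the purely non-confining case. For the lattice parameters, the two-point correction to Eq. (1) is 1–4% for the $b$-quark and 1–9% for the $c$-quark, in place of 16–23% and 40–53%.

Perturbative corrections are not included. Outside the self-dual class, the bound is informative only for quarks that are heavy on the scale of the field strength, so it does not address spontaneous chiral-symmetry breaking.

## References

[1] M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B **147**, 385 (1979).

[2] S. C. Generalis and D. J. Broadhurst, Phys. Lett. B **139**, 85 (1984); A. G. Grozin, hep-ph/9412238.

[3] G. V. Dunne, J. Hur, C. Lee and H. Min, Phys. Rev. Lett. **94**, 072001 (2005).

[4] H. G. Dosch and Yu. A. Simonov, Phys. Lett. B **205**, 339 (1988).

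[5] A. Di Giacomo, H. G. Dosch, V. I. Shevchenko and Yu. A. Simonov, hep-ph/0007223; see Eqs. (2.19), (2.20) and the references given there.

[6] V. Shevchenko and Yu. Simonov, Phys. Rev. D **65**, 074029 (2002); see Eq. (20) of hep-ph/0109051.

[7] D. Antonov and J. E. F. T. Ribeiro, *Quark condensate for various heavy flavors*, arXiv:1209.0408.

[8] P. R. Chernoff, J. Funct. Anal. **12**, 401 (1973).

[9] E.-M. Ilgenfritz, B. V. Martemyanov, S. V. Molodtsov, M. Müller-Preussker and Yu. A. Simonov, hep-ph/9712523.

[10] G. 't Hooft, Phys. Rev. D **14**, 3432 (1976); L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, Phys. Rev. D **17**, 1583 (1978).

[11] S. L. Adler, Phys. Rev. **177**, 2426 (1969); J. S. Bell and R. Jackiw, Nuovo Cim. A **60**, 47 (1969).

[12] J. Schwinger, Phys. Rev. **82**, 664 (1951).

[13] C. H. Taubes, J. Diff. Geom. **19**, 517 (1984).

[14] E. Meggiolaro, Phys. Lett. B **451**, 414 (1999).
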